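# A short proof of the smooth convex Whitney extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra and Mudarra characterized the infinite jets on a compact convex set $C\subset\mathbb R^n$ that extend to a convex $C^\infty$ function on $\mathbb R^n$. We give a one-page proof. To a Whitney extension we add a series of mollifications of the convex functions $\max\{0,\ |x|^2+2^k\operatorname{dist}(x,C)-A\}$. For jets of finite order $m\ge4$, the same formula gives a convex extension of class $C^{m-2}$. For $n\ge2$ this improves the known class $C^{m-n-1}$ and is optimal.

## 1. Introduction

### The theorem

Throughout, $C\subset\mathbb R^n$ is nonempty, compact and convex, and $d(x)=\operatorname{dist}(x,C)$. The function $d$ is convex and $1$-Lipschitz. We write $J^m_yg$ for the Taylor polynomial of order $m$ of $g$ at $y$. Inequalities between Hessians are inequalities of quadratic forms.

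An *$m$-jet* on $C$ is a family $(P_y^m)_{y\in C}$ of polynomials of degree at most $m$. It satisfies Whitney's condition $(W^m)$ if, for $|\alpha|\le m$,
$$
\partial^\alpha(P_y^m-P_z^m)(z)=o(|y-z|^{m-|\alpha|})\quad\text{as }|y-z|\to0,\text{ uniformly for }y,z\in C.
$$
For $m\ge2$, it satisfies $(CW^m)$ on $E\subset C$ if for every $\varepsilon>0$ there is $t_\varepsilon>0$ such that
$$
D^2P_y^m(x)\ge-\varepsilon|x-y|^{m-2}I\quad\text{whenever }y\in E,\ x\in\mathbb R^n,\ 0<|x-y|\le t_\varepsilon.
$$
This is exactly the condition of [2, Definition 1.1], because for unit vectors $v,w$,
$$
D^2P_y^m(y+tw)(v^2)=\sum_{j=0}^{m-2}\frac{t^j}{j!}\,D^{j+2}P_y^m(y)(w^j,v^2).
$$
A *compatible family* for $f:C\to\mathbb R$ consists of an $m$-jet for every $m$, with $P_y^m(y)=f(y)$ and $J_y^jP_y^m=P_y^j$ for $j\le m$.

**Theorem 1** (Azagra–Mudarra [2, Theorem 1.3]). *Let $(P_y^m)$ be a compatible family for $f:C\to\mathbb R$. The following are equivalent.*

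*(a) There is a convex $F\in C^\infty(\mathbb R^n)$ with $J_y^mF=P_y^m$ for all $y\in C$ and all $m$. In particular, $F=f$ on $C$.*

*(b) For every $m\ge2$, conditions $(W^m)$ and $(CW^m)$ hold on $C$.*

*If $C$ has nonempty interior and $f$ is convex, they are also equivalent to:*

*(c) For every $m\ge2$, condition $(W^m)$ holds on $C$ and $(CW^m)$ holds on $\partial C$.*

### Previous work

When the Hessian is positive definite on $\partial C$, smooth convex extensions exist by results of Ghomi [4] and Yan [9]. The general case is proved in [2, Section 2]. I know of no other proof, and the recent paper [7] still refers to [2] for this result.

The proof in [2] adds to a Whitney extension a convex function that vanishes to infinite order on $C$. Nearly all the work lies in constructing and estimating this correction, which takes four stages:

1. The failure of convexity is majorized by a smooth flat function of $d$. The majorant is built from powers with varying exponents and a Whitney partition of unity on $(0,\infty)$.
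2. Following Ghomi [5], the correction is defined by an integral over the sphere involving the support function of $C$.
3. Its Hessian is bounded below by selecting a spherical cap for each point and direction, and estimating angles and volumes.
4. A separate compactness argument treats points away from $C$.

For finite $m\ge n+3$, [2, Theorem 1.8] obtains a convex $C^{m-n-1}$ extension from $(W^m)$ and $(CW^m)$. For finite intersections of sufficiently smooth ovaloids, [2, Theorem 1.10] obtains $C^{m-1}$. That special case is not treated here.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of these four stages. It rests on one observation. The convex function
$$
\max\{0,\ |x|^2+d(x)/r-A\}
$$
vanishes near $C$, and outside an $O(r)$-neighbourhood of $C$ it equals $|x|^2$ plus a convex function. The lower bound for the Hessian is therefore just $D^2|x|^2=2I$. Smoothing costs only a power of $1/r$, while the failure of convexity at distance $r$ is smaller than every power of $r$. No smooth majorant is needed, since that failure enters only through a sequence of numerical coefficients.

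With one more estimate, the same construction gives a new result in finite smoothness.

**Theorem 2.** *Let $m\ge4$, and let $(P_y^m)_{y\in C}$ satisfy $(W^m)$ and $(CW^m)$ on $C$. Then there is a convex $F\in C^{m-2}(\mathbb R^n)$ with $J_y^{m-2}F=J_y^{m-2}P_y^m$ for all $y\in C$.*

Section 3 proves this, and Section 4 shows that it is optimal for $n\ge2$. Neither section is needed for Theorem 1.

The plan of adding a flat convex correction comes from [2], as does the Taylor estimate in Step 1 below, which we reprove. Series of smooth convex functions vanishing on a convex set appear in Azagra–Ferrera [1]. Adding a quadratic term, taking a maximum and smoothing is a familiar device for plurisubharmonic functions. See [6] for Richberg's technique and [3, Section 5] for a recent use.

Apart from calculus and elementary convexity, we use only the classical theorem that is also the starting point of [2].

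**Whitney's theorem** [8]. *An $m$-jet on $C$ satisfies $(W^m)$ if and only if there is $g\in C^m(\mathbb R^n)$ with $J_y^mg=P_y^m$ for all $y\in C$. A compatible family satisfies $(W^m)$ for every $m$ if and only if a single $g\in C^\infty(\mathbb R^n)$ has this property for every $m$.*

By the first statement, $(W^2)$ implies the lower-order conditions, so in the second it suffices to consider $m\ge2$. Multiplying by a cutoff equal to $1$ near $C$, we may take $g$ compactly supported.

## 2. Proof of Theorem 1

If $m\ge2$ and $g\in C^m(\mathbb R^n)$ has the jets $P_y^m$ on $C$, Taylor's theorem for $D^2g$ gives
$$
D^2g(x)=D^2P_y^m(x)+o(|x-y|^{m-2})\quad\text{as }|x-y|\to0,\text{ uniformly for }y\in C. \tag{1}
$$
If (a) holds, then $(W^m)$ holds, and (1) with $g=F$ gives $(CW^m)$ because $D^2F\ge0$. Thus (a) implies (b) and (c).

Conversely, assume (b), or assume (c) with $f$ convex and $\operatorname{int}C\ne\emptyset$.

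**Step 1. The failure of convexity.** By Whitney's theorem, choose a compactly supported $g\in C^\infty(\mathbb R^n)$ with the prescribed jets. Define the bounded function
$$
\lambda(x)=\min\{s\ge0:\ D^2g(x)\ge-sI\}.
$$
Then $\lambda=0$ on $C$. In case (b), let $x\to y$ and $\varepsilon\to0$ in $(CW^m)$. In case (c), $g=f$ is convex on $\operatorname{int}C$, which is dense in $C$.

For $x\notin C$, the nearest point $y\in C$ lies in $\partial C$, and $|x-y|=d(x)$. So in both cases (1) and $(CW^m)$ give, for every $m\ge2$,
$$
\lambda(x)=o\big(d(x)^{m-2}\big)\quad\text{as }d(x)\to0. \tag{2}
$$

**Step 2. A correction at scale $r$.** Fix a smooth $\rho\ge0$ supported in the unit ball with $\int\rho=1$, and let $\rho_r(x)=r^{-n}\rho(x/r)$. Put
$$
A=2+\max\{|x|^2:d(x)\le1\},\qquad L=A+1.
$$
For $0<r\le\frac12$, define
$$
u_r(x)=\max\Big\{0,\ |x|^2+\frac{d(x)}r-A\Big\},\qquad \psi_r=\rho_r*u_r.
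$$
The function $u_r$ is convex, so $\psi_r$ is smooth and convex. It has three further properties.

**(i)** *$\psi_r=0$ on $\{d<r\}$.*

Indeed, $u_r=0$ on $\{d\le2r\}$ by the choice of $A$.

**(ii)** *$D^2\psi_r\ge2I$ on $\{d>Lr\}$.*

Within distance $r$ of this open set we have $d>Ar$, so the maximum defining $u_r$ equals its second entry. Hence on $\{d>Lr\}$,
$$
\psi_r=\rho_r*|\cdot|^2+r^{-1}\rho_r*d-A.
$$
The first term has Hessian $2I$, and the second is convex.

**(iii)** *For every compact $K$ and every multi-index $\alpha$, $\ \sup_K|\partial^\alpha\psi_r|=O(r^{-|\alpha|-1})$.*

Indeed, $\partial^\alpha\psi_r=(\partial^\alpha\rho_r)*u_r$, where $\|\partial^\alpha\rho_r\|_{L^1}=r^{-|\alpha|}\|\partial^\alpha\rho\|_{L^1}$ and $0\le u_r(x)\le(|x|^2+d(x))/r$.

**Step 3. Summing over scales.** For $k\ge1$, let $r_k=2^{-k}$. Set
$$
a_1=\sup_{\mathbb R^n}\lambda,\qquad a_k=\sup\{\lambda(x):d(x)\le Lr_{k-1}\}\quad(k\ge2),
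$$
and define
$$
\boxed{\,F=g+\sum_{k\ge1}a_k\psi_{r_k}.\,} \tag{3}
$$
By (2), $a_k=o(r_k^{m-2})$ for every $m\ge2$. Taking $m=|\alpha|+4$ and using (iii), we get $\sup_K|a_k\partial^\alpha\psi_{r_k}|=O(2^{-k})$. Thus $F$ is $C^\infty$, and (3) may be differentiated term by term. By (i), $F$ has the same jets as $g$ on $C$. In particular, $D^2F\ge0$ on $C$.

For $x\notin C$, let $k\ge1$ be the least index with $d(x)>Lr_k$. Then $\lambda(x)\le a_k$. All terms of the series are convex, so (ii) gives
$$
D^2F(x)\ge D^2g(x)+a_kD^2\psi_{r_k}(x)\ge(2a_k-\lambda(x))I\ge0.
$$
Hence $F$ is convex on $\mathbb R^n$, and (a) holds. $\qquad\blacksquare$

*Remark.* The extension constructed in [2] also has a positive definite Hessian outside $C$. To obtain this here, replace $a_k$ by $a_k+2^{-k^2}$.

## 3. Proof of Theorem 2

Take a compactly supported Whitney extension $g\in C^m(\mathbb R^n)$, and define $F$ by (3). Step 1, for this single value of $m$, gives $\lambda=0$ on $C$ and
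$$
a_k=\varepsilon_kr_k^{m-2}\quad\text{with }\varepsilon_k\to0.
$$
It suffices to show that $\sum_k a_k\partial^\alpha\psi_{r_k}$ converges uniformly on each compact set $K$ for $|\alpha|\le m-2$. Since $m-2\ge2$, the verification of the jets and of convexity in Step 3 then applies unchanged. Below, $c$ denotes constants independent of $r$ and of $x\in K$.

On bounded sets, both $u_r$ and its Lipschitz constant are $O(1/r)$. So $|\partial^\alpha\psi_r|\le c/r$ on $K$ for $|\alpha|\le1$. As $m\ge4$, we have $\sum a_k/r_k<\infty$, which settles these $\alpha$.

For $2\le|\alpha|\le m-2$, we claim that
$$
|\partial^\alpha\psi_r(x)|\le c\,r^{-|\alpha|}\,\frac r{d(x)}\qquad(x\in K\setminus C). \tag{4}
$$
Convolution with $\partial^\alpha\rho_r$ annihilates affine functions. It is therefore enough to show that, for $|h|\le r$, the function $h\mapsto u_r(x+h)$ differs from an affine function by at most $cr/d(x)$.

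If $d(x)\le Lr$, then $0\le u_r(x+h)\le c$ and $r/d(x)\ge1/L$, so the zero function will do.

If $d(x)>Lr$, then $u_r(x+h)=|x+h|^2+d(x+h)/r-A$. Let $y\in C$ be the nearest point to $x$, and put $e=(x-y)/d(x)$. Then
$$
d(x)+\langle e,h\rangle\ \le\ d(x+h)\ \le\ |x+h-y|\ \le\ d(x)+\langle e,h\rangle+\frac{|h|^2}{2d(x)}.
$$
The first inequality holds because $C$ lies in the half-space $\{z:\langle e,z-y\rangle\le0\}$. The last is $s\le(s^2+d(x)^2)/(2d(x))$ with $s=|x+h-y|$. Thus $u_r(x+h)$ differs from an affine function of $h$ by at most $r^2+r/(2d(x))$. This is at most $cr/d(x)$, since $d$ is bounded on $K$. The claim follows.

By (i), only the terms with $r_k\le d(x)$ contribute at $x$. So for $x\in K\setminus C$, (4) yields
$$
\sum_{k\ge N}a_k|\partial^\alpha\psi_{r_k}(x)|
\le c\,\Big(\sup_{k\ge N}\varepsilon_k\Big)\sum_{k:\ r_k\le d(x)}\frac{r_k}{d(x)}
\le2c\sup_{k\ge N}\varepsilon_k.
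$$
On $C$, all terms vanish. The tails therefore tend to zero uniformly on $K$. $\qquad\blacksquare$

## 4. Optimality of Theorem 2

Azagra and Mudarra showed that two derivatives can be lost when $C$ is a segment [2, Example 4.2]. They left open whether $(W^m)$ and $(CW^m)$ suffice for a convex $C^m$ extension when $C$ has nonempty interior. The following polynomial example uses their obstruction and also covers convex bodies.

**Proposition 3.** *Let $n,q\ge2$ be integers, let $M=3q^22^q$, and put*
$$
g(x)=Mx_1^2-x_1^qx_2^2.
$$
*Let $C=\{0\}\times[-1,1]^{n-1}$. If $q$ is odd, one may instead take $C=[-1,0]\times[-1,1]^{n-1}$. Then the jets of $g$ satisfy $(W^m)$ and $(CW^m)$ on $C$ for $2\le m\le q+1$, but no convex $F\in C^q(\mathbb R^n)$ has the same $q$-jet as $g$ on $C$.*

*Proof.* Condition $(W^m)$ holds because $g$ is smooth. We have
$$
D^2g(x)(v^2)=\big(2M-q(q-1)x_1^{q-2}x_2^2\big)v_1^2-4qx_1^{q-1}x_2v_1v_2-2x_1^qv_2^2
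$$
and
$$
|4qx_1^{q-1}x_2v_1v_2|\le4q^2|x_1|^{q-2}x_2^2v_1^2+|x_1|^qv_2^2.
$$
Suppose $d(x)\le1$, so that $|x_1|,|x_2|\le2$. Since $2M\ge5q^22^q$, we obtain
$$
D^2g(x)(v^2)\ge-(2x_1^q+|x_1|^q)v_2^2\ge-3d(x)^q|v|^2.
$$
For the first choice of $C$, the last inequality uses $|x_1|\le d(x)$. For the second, the expression in parentheses is nonpositive if $x_1\le0$, and $x_1\le d(x)$ otherwise. As $d(x)\le|x-y|$ for $y\in C$, formula (1) now gives $(CW^m)$ whenever $0\le m-2<q$.

If $F\in C^q(\mathbb R^n)$ has the same $q$-jet as $g$ on $C$, Taylor's theorem for $F-g$ at $0$ and $\pm e_2$ gives
$$
F(se_1+e_2)+F(se_1-e_2)-2F(se_1)=-2s^q+o(s^q).
$$
This is negative for small $s>0$, so $F$ is not convex. $\qquad\blacksquare$

Taking $q=m-1$ shows that, for $n\ge2$, the order $m-2$ in Theorem 2 cannot be replaced by $m-1$. Taking $q$ to be the odd number in $\{m-1,m\}$ shows that, for all $m\ge3$ and $n\ge2$, conditions $(W^m)$ and $(CW^m)$ do not guarantee a convex $C^m$ extension even when $C$ has nonempty interior.

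## References

[1] D. Azagra and J. Ferrera, *Every closed convex set is the set of minimizers of some $C^\infty$-smooth convex function*, Proc. Amer. Math. Soc. 130 (2002), 3687–3692.

[2] D. Azagra and C. Mudarra, *Smooth convex extensions of convex functions*, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1501.05226. Numbering follows the arXiv version.

[3] A. Edigarian, *Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample*, arXiv:2610.28833.

[4] M. Ghomi, *The problem of optimal smoothing for convex functions*, Proc. Amer. Math. Soc. 130 (2002), 2255–2259.

[5] M. Ghomi, *Optimal smoothing for convex polytopes*, Bull. London Math. Soc. 36 (2004), 483–492.

[6] F. R. Harvey, H. B. Lawson, Jr. and S. Pliś, *The Richberg technique for subsolutions*, arXiv:2005.04033.

[7] C. Mudarra, *The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions*, arXiv:2602.05642.

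[8] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.

[9] M. Yan, *Extension of convex function*, J. Convex Anal. 21 (2014), 965–987.
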